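\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Convergent series for the Lieb-Liniger model at all repulsions: ground-state energy, excitation spectrum and the resummation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the strong-coupling expansion of the Lieb-Liniger model can be rearranged into series that converge at every repulsive interaction strength $\gamma$, with explicit error bounds. A first, parametric series yields the density of pseudo-momenta, the ground-state energy and both excitation branches at all momenta. A second one gives the energy as a power series in a single rational function of $\gamma$. We then decide each part of the resummation conjecture of Lang, Hekking and Minguzzi. The conjectured polynomial structure and leading coefficients are exact to all orders, and the resummed series converges for $\gamma>3\pi/2$. However, it diverges for almost every $\gamma<3.07$, and the conjectured alternation of signs fails at infinitely many orders.
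\end{abstract}
\maketitle

\section{Introduction and motivation}

The Lieb-Liniger (LL) model of one-dimensional bosons with contact repulsion was solved by Bethe Ansatz in \cite{Lieb,LiebII}, and is realized with ultracold atoms \cite{Paredes,Kinoshita}. In the thermodynamic limit its ground state follows from a linear integral equation, which is also Love's equation for the circular plate capacitor \cite{Love,Farina}. No closed-form solution is known, so the dimensionless energy $e(\gamma)$ is mostly studied through expansions. We refer to \cite{Review} for a recent review.

At weak coupling, the expansion in $\sqrt\gamma$ is now available to high orders \cite{Prolhac,Risti19,MarinoReis}. It diverges factorially \cite{MarinoReis}, and has been completed into a trans-series, supported by consistency relations and numerical checks \cite{Bajnok}. At strong coupling, the expansion in $1/\gamma$ \cite{Risti14} has a finite radius of convergence \cite{Review}, and its derivation requires $\gamma>4.527$. The methods that cover all couplings are of another nature. The Neumann series converges \cite{Love}, but its terms are integrals of growing dimension. Collocation \cite{Risti19} requires solving a linear system for each coupling. The formula of \cite{Faccioli}, accurate to about $10^{-8}$, joins the two expansions by interpolating numerical data.

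A single explicit series for all couplings was conjectured by Lang, Hekking and Minguzzi \cite{LHM}. From twenty orders in $1/\gamma$, they inferred that
\begin{equation}
\label{conj}
e(\gamma)=\frac{\pi^2}{3}\sum_{n=0}^{+\infty}\frac{\pi^{2n}\gamma^2\mathcal L_n(\gamma)}{(\gamma+2)^{3n+2}},
\end{equation}
where $\mathcal L_0=1$ and, for $n\geq1$, $\mathcal L_n$ is a polynomial of degree $n-1$ with rational coefficients of alternating signs. They also guessed its leading coefficient. The terms $n=0,1$ were known from \cite{Lieb,Wadati}. The conjecture was later extended to other observables \cite{ODML,Lang19}, and in \cite{Lang19} the series is stated to have an infinite radius of convergence. To our knowledge none of these claims has been proven.

In this work, we construct two series that do converge for all $\gamma>0$. They use only strong-coupling data, and their coefficients are exact and independent of the coupling. Re-expanding a series in a conformal variable is a classical technique, see e.g. \cite{CostinDunne}. The difficulty is to prove that the relevant complex domain is free of singularities, which we do by means of a contraction property of the integral operator. We then show that Eq.~(\ref{conj}) is exact as a formal series, except for the rule on signs, but does not converge at all couplings.

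Section \ref{GS} presents the two series and our results on the conjecture. Section \ref{ES} deals with the excitation spectrum, and Section \ref{Ccl} lists what remains open. The proofs are given in four Appendices.

\section{Ground-state energy from analyticity in the coupling}
\label{GS}

\subsection{Bethe Ansatz equations and notations}

We consider bosons of mass $m$ and density $n_0$, with pair potential $g_{\rm 1D}\delta(x)$. Lieb's parameter is $\gamma=mg_{\rm 1D}/(\hbar^2n_0)$, and the ground-state energy per particle is $\hbar^2n_0^2e(\gamma)/(2m)$. For functions on $[-1,1]$ we write $\langle f\rangle=\frac12\int_{-1}^1dz\,f(z)$, $(f,h)=\langle\bar fh\rangle$ and $\|f\|^2=(f,f)$, and we introduce the operator
\begin{equation}
\label{K}
(Kf)(z)=\frac1\pi\int_{-1}^1dy\,\frac{\alpha f(y)}{\alpha^2+(z-y)^2}.
\end{equation}
The density of pseudo-momenta $g=Z/(2\pi)$, the coupling and the energy are given by \cite{Lieb}
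\begin{equation}
\label{Lieb}
(1-K)Z=1,\qquad \gamma=\frac{\pi\alpha}{\langle Z\rangle},\qquad e=\pi^2\frac{\langle z^2Z\rangle}{\langle Z\rangle^3},
\end{equation}
where $\alpha>0$ is in one-to-one correspondence with $\gamma>0$. We shall work with the normalized density $\psi=Z/\langle Z\rangle$, and with $S=\langle K\psi\rangle$ and $M=\langle z^2\psi\rangle$. Then $1/\langle Z\rangle=1-S$, and Eqs.~(\ref{Lieb}) become
\begin{equation}
\label{param}
\psi=1-S+K\psi,\qquad \gamma=\pi\alpha(1-S),\qquad e=\pi^2(1-S)^2M .
\end{equation}

\subsection{A parametric series valid at all interaction strengths}
\label{secw}

The expansion of the kernel in $1/\alpha$ stops at $\alpha=2$ because its poles fill the segment $[-2i,2i]$. We therefore set
\begin{equation}
\label{w}
\alpha=\frac1w-w,\qquad w=\frac{\sqrt{\alpha^2+4}-\alpha}{2}.
\end{equation}
This maps the disc $|w|<1$ onto the complement of that segment, and $0<w<1$ onto the whole repulsive range. In terms of the Chebyshev polynomials of the second kind $U_n$,
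\begin{equation}
\frac{\alpha}{\alpha^2+d^2}=\frac{w(1-w^2)}{(1-w^2)^2+d^2w^2}=\sum_{j=0}^{+\infty}(-1)^jU_{2j}(d/2)\,w^{2j+1},\qquad -2\leq d\leq2 .
\end{equation}
We write $\psi=\sum_n\psi_nw^n$, $S=\sum_ns_nw^n$ and $M=\sum_nm_nw^n$, with $m_n=\langle z^2\psi_n\rangle$. Equation (\ref{param}) yields $\psi_0=1$, $s_0=0$ and, for $n\geq1$,
\begin{equation}
\label{rec}
s_n+\psi_n(z)=\frac1\pi\sum_{0\leq 2j<n}(-1)^j\int_{-1}^1dy\,U_{2j}\!\left(\frac{z-y}{2}\right)\psi_{n-2j-1}(y),\qquad\langle\psi_n\rangle=0 .
\end{equation}
Each $\psi_n$ is thus a polynomial in $z^2$ and $1/\pi$ with rational coefficients. The first orders are
\begin{align}
S&=\frac{2w}{\pi}+\frac{2w^3}{3\pi}+\frac{2w^5}{15\pi}+\frac{16w^6}{45\pi^2}+\frac{2w^7}{21\pi}+\frac{32w^8}{315\pi^2}+\dots,\nonumber\\
M&=\frac13-\frac{8w^3}{45\pi}-\frac{8w^5}{315\pi}+\frac{16w^7}{315\pi}-\frac{128w^8}{675\pi^2}+\dots
\label{SM}
\end{align}

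Our first result, proven in Appendix \ref{AppA}, is that the coefficients are bounded at all orders:
\begin{equation}
\label{coef}
\|\psi_n\|\leq1,\qquad \sum_ns_n^2\leq1,\qquad |m_n|\leq\frac{2}{\sqrt{45}}\quad(n\geq1).
\end{equation}
Hence \emph{the three series converge to the exact solution for every $\alpha>0$}. If they are truncated after the order $w^N$, the errors obey
\begin{equation}
\label{err}
\|\delta\psi\|\leq r_N,\qquad|\delta S|\leq\frac{w^{N+1}}{\sqrt{1-w^2}},\qquad|\delta M|\leq\frac{2r_N}{\sqrt{45}},\qquad r_N\equiv\frac{w^{N+1}}{1-w}.
\end{equation}
Pointwise values of the density follow from $2\pi g=1+K\psi/(1-S)$, where $|K\delta\psi|\leq2r_N/(\pi\alpha)$.

As an illustration, take $\alpha=2$, i.e. $w=\sqrt2-1$. The terms displayed in Eq.~(\ref{SM}) give $1-S\simeq0.720$, $M\simeq0.329$ and the known value $\gamma\simeq4.527$. At order $N=20$, Eq.~(\ref{err}) guarantees relative errors below $5\times10^{-8}$ on $\gamma$, $e$ and $g$. At the same order in $1/\alpha$, the relative error on $g$ reported in \cite{LHM} is $8\times10^{-3}$. At weak coupling $1-w\simeq\sqrt\gamma/4$, so the order needed for a given accuracy grows at most as $\gamma^{-1/2}$, up to a logarithm.

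\subsection{An explicit series in Lieb's parameter}

To eliminate $w$, one has to invert $\gamma(w)$ in a complex domain. In Appendix \ref{AppB} we prove that $e$ extends to a holomorphic function of $1/\gamma$, with $|e|<12$, in the region
\begin{equation}
\label{Omega}
\left|\arg\left(1+\frac{14}{\gamma}\right)\right|<\frac\pi4 .
\end{equation}
This region contains the Tonks-Girardeau point $1/\gamma=0$ and all repulsive couplings. It is mapped conformally onto the unit disc by
\begin{equation}
\label{tau}
\tau=\frac{(\gamma+14)^2-\gamma^2}{(\gamma+14)^2+\gamma^2},\qquad\frac1\gamma=\frac1{14}\left(\sqrt{\frac{1+\tau}{1-\tau}}-1\right).
\end{equation}
Taylor's theorem and Parseval's identity then give our main result: \emph{for every $\gamma>0$},
\begin{equation}
\label{main}
e(\gamma)=\frac{\pi^2}{3}\sum_{n=0}^{+\infty}c_n\left[\frac{14(\gamma+7)}{\gamma^2+14\gamma+98}\right]^n,\qquad
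\left|e(\gamma)-\frac{\pi^2}{3}\sum_{n=0}^{N}c_n\tau^n\right|\leq\frac{12\,\tau^{N+1}}{\sqrt{1-\tau^2}}.
\end{equation}
The coefficient $c_n$ is obtained by inserting Eq.~(\ref{tau}) into the first $n$ orders of the $1/\gamma$ expansion. It is a polynomial in $\pi^2$ with rational coefficients (see Appendix \ref{AppC}), and
\begin{equation}
c_0=1,\qquad c_1=-\frac27,\qquad c_2=-\frac4{49},\qquad c_3=-\frac{32}{343}+\frac{4\pi^2}{5145}.
\end{equation}
As in Eq.~(\ref{conj}), every term is a rational function of $\gamma$. The series can be differentiated term by term. It therefore yields, at all couplings, the pair correlation $g_2=e'$, Tan's contact $\gamma^2e'$ and the sound velocity. It converges more slowly than the series in $w$, which should be preferred for numerical evaluation.

\subsection{Status of the conjectured resummation}
\label{secconj}

We now return to Eq.~(\ref{conj}). The coefficients of the $1/\gamma$ expansion being rational polynomials in $\pi^2$, the function $\mathcal L_n$ is defined without ambiguity by collecting the terms proportional to $\pi^{2n+2}$. We obtain the following results.

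(i) For all $n\geq1$ there are positive rational numbers $l_{nj}$ such that
\begin{equation}
\label{Ln}
\mathcal L_n(\gamma)=\sum_{j=1}^n(-1)^{n-j}\,l_{nj}\,(\gamma+2)^{n-j},\qquad l_{n1}=\frac{3\cdot2^{2n+3}}{(n+2)(2n+1)(2n+3)}.
\end{equation}
This proves the degree, the rationality and the leading coefficient conjectured in \cite{LHM}. For instance $\mathcal L_1=\frac{32}{15}$ and $\mathcal L_2=-\frac{96}{35}(\gamma+2)+\frac{368}{45}$, as found there. The structure conjectured in \cite{ODML} for the higher moments of $g$ holds as well.

(ii) The series (\ref{conj}) converges to $e(\gamma)$ for $\gamma>3\pi/2$.

(iii) Let $\sigma(\gamma)$ be the norm of the integral operator on $L^2(0,1)$ with kernel
\begin{equation}
\label{A}
\frac\gamma2+A(s,s'),\qquad A(s,s')=\frac12\left[\frac1{s+s'}+\frac1{2-s-s'}\right],
\end{equation}
and define $\gamma_*$ by $\sigma(\gamma_*)=\pi$. Then $3.07<\gamma_*<3.52$, and \emph{the series (\ref{conj}) diverges for almost every $\gamma\in(0,\gamma_*)$}. More precisely, for almost every $\gamma>0$ its $n$-th term $e_n$ satisfies $\limsup_n|e_n|^{1/n}\geq\pi^2/\sigma(\gamma)^2$.

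(iv) For infinitely many $n$, the coefficients of $\mathcal L_n$ in powers of $\gamma$ do not alternate in sign. The rule that holds at all orders is the alternation in powers of $\gamma+2$, Eq.~(\ref{Ln}).

All four statements rest on one observation. Equation (\ref{conj}) is the Taylor series of a deformed problem, in which $\pi^2$ is replaced by a free parameter $q$ at fixed $\gamma$. This problem has a singularity at the unphysical value $q=-\sigma(\gamma)^2$, which lies closer to the origin than $\pi^2$ when $\gamma<\gamma_*$. Statements (i) and (ii) are proven in Appendix \ref{AppC}, and (iii) and (iv) in Appendix \ref{AppD}. They do not contradict the good accuracy of the first few terms observed in \cite{LHM}, but show that at weak coupling the accuracy cannot be improved indefinitely by adding terms.

\section{Excitation spectrum at all couplings and momenta}
\label{ES}

The spectrum also involves the solution $f$ of the second Lieb equation, $(1-K)f=z$. Both $\psi$ and $f$ are extended to the real line by their integral equations. In units of $p_F=\pi\hbar n_0$ and $\epsilon_F=p_F^2/(2m)$, the momentum and energy of an excitation are $|\int_1^z\psi|$ and $2(1-S)^2|\int_1^zf|$ respectively \cite{Risti14,LHM}. The type I branch corresponds to $z\geq1$ and the type II branch to $|z|\leq1$. Integrating the two equations gives
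\begin{align}
\frac{p}{p_F}&=\left|(1-S)(z-1)+\int_{-1}^1dy\,W(z,y)\psi(y)\right|,\nonumber\\
\frac{\epsilon}{\epsilon_F}&=(1-S)^2\left|z^2-1+2\int_{-1}^1dy\,W(z,y)f(y)\right|,
\label{spec}
\end{align}
where $W(z,y)=\frac1\pi\left[\arctan\frac{z-y}{\alpha}-\arctan\frac{1-y}{\alpha}\right]$.

We expand $f=\sum_nf_nw^n=z+\frac{4z}{3\pi}w^3+\dots$. For $n\geq1$, $f_n$ is given by the right-hand side of Eq.~(\ref{rec}) with $f$ in place of $\psi$. Appendix \ref{AppA} shows that $\|f_n\|\leq\|z\|=1/\sqrt3$. Once $\psi$ and $f$ are truncated at order $N$, the two integrals in Eq.~(\ref{spec}) are elementary. Since $|W|<1$, their errors are at most $2r_N$ and $2r_N/\sqrt3$, \emph{for all real $z$ and all $\alpha>0$}. Both branches are thus obtained with a guaranteed accuracy. The restrictions $\alpha>2$ and $|z|\leq\alpha-1$ of the $1/\alpha$ expansion \cite{LHM} no longer apply.

\section{Conclusions and outlook}
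\label{Ccl}

We have shown that the strong-coupling data of the LL model determine its ground state and excitation spectrum at every repulsion through convergent series, Eqs.~(\ref{rec}), (\ref{main}) and (\ref{spec}), with explicit remainders. For the resummation proposed in \cite{LHM}, we have proven the algebraic structure, and disproven both the convergence at all couplings and the rule on signs.

The bounds (\ref{coef}) also cover $-1<w<0$, where the kernel changes sign. The same series therefore solve Gaudin's equation for attractive fermions, and give the capacitance of the circular plate capacitor at all separations, for equal or opposite charges (see \cite{Farina} for these mappings).

Several questions remain open. We have not decided whether Eq.~(\ref{conj}) converges for $\gamma_*\leq\gamma\leq3\pi/2$, nor removed the exceptional null set in statement (iii), nor located the first order at which the signs fail to alternate. The region (\ref{Omega}) is not optimal, and a proof of analyticity in a larger one would speed up Eq.~(\ref{main}). Finally, our coefficients are given by a recursion, and a closed form is still unknown.

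\appendix

\section{Contraction property and bounds on the coefficients}
\label{AppA}

The operator $K$ is holomorphic in $|w|<1$ and vanishes at $w=0$. For $\re\alpha>0$, it is the restriction to $[-1,1]$ of the convolution with Fourier multiplier $e^{-\alpha|\omega|}$, so that $\|K\|\leq1$. This bound extends to $\re\alpha<0$ because $K$ is odd in $\alpha$, and to the rest of the disc by continuity. The Schwarz lemma then gives
\begin{equation}
\label{Schwarz}
\|K\|\leq|w| .
\end{equation}

We next use the operator form of Carath\'eodory's coefficient inequality \cite{Duren}. Let $B(w)$ be holomorphic with $\|B\|\leq|w|$, and write $(1-B)^{-1}=\sum_nR_nw^n$. The operator
\begin{equation}
P=(1-B)^{-1}+(1-B^\dagger)^{-1}-1=(1-B^\dagger)^{-1}(1-B^\dagger B)(1-B)^{-1}
\end{equation}
is positive. On a circle $w=re^{i\theta}$, the angular mean of $P$ is the identity and that of $e^{-in\theta}P$ is $r^nR_n$. By the Cauchy-Schwarz inequality $r^n|(f,R_nh)|\leq\|f\|\|h\|$. Letting $r\to1$, we find $\|R_n\|\leq1$.

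The choice $B=K$ gives $\|f_n\|\leq\|z\|$. For $\psi$, let $\Pi$ be the orthogonal projector on functions of zero mean. The first of Eqs.~(\ref{param}) reads $\psi=1+\Pi K\psi$, which defines $\psi$ in the whole disc. The choice $B=\Pi K$ gives $\|\psi_n\|\leq1$. For $n\geq1$, $m_n=(z^2-\frac13,\psi_n)$ and $\|z^2-\frac13\|^2=\frac4{45}$, whence the bound on $m_n$.

Finally, $K\psi=(\psi-1)+S$ with $\langle\psi\rangle=1$, so $\|K\psi\|^2=\|\psi\|^2-1+|S|^2$. With Eq.~(\ref{Schwarz}), this yields
\begin{equation}
\label{normpsi}
1\leq\|\psi\|^2\leq\frac{1-|S|^2}{1-|w|^2}.
\end{equation}
In particular $|S|\leq|w|$, and $\sum_ns_n^2\leq1$ by Parseval's identity. This proves Eq.~(\ref{coef}). Equation (\ref{err}) follows by summing the tails, using the Cauchy-Schwarz inequality for $S$.

\section{Inversion of $\gamma(\alpha)$ in the complex plane}
\label{AppB}

\subsection{An integral representation}

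The function $(1+S)/(1-S)=2\langle Z\rangle-1$ has a positive real part in the disc, is real on the real axis and equals $1$ at the origin. By Herglotz's theorem \cite{Duren}, there is a probability measure $\mu$ on $[-2,2]$ such that
\begin{equation}
\label{Herglotz}
\frac{1+S}{1-S}=\int d\mu(y)\,\frac{1-w^2}{1-yw+w^2}.
\end{equation}
In terms of $\beta=w+1/w$, for which $\alpha^2=\beta^2-4$, this means
\begin{equation}
\label{H}
H(\beta)\equiv\frac{2\pi}{\gamma}=\frac1\alpha+\int\frac{d\mu(y)}{\beta-y},\qquad|H|\geq\frac1{|\alpha|},
\end{equation}
where the inequality follows from $\re\langle Z\rangle>1/2$.

The measure $\mu$ has an atom at $y=2$. To see this, take $\alpha>0$ and use the semicircle $h=\sqrt{1-z^2}$ of \cite{Lieb} as a trial function. The Fourier multiplier $|\omega|$ maps $h$ to a function equal to $1$ on $(-1,1)$. As $1-e^{-\alpha|\omega|}\leq\alpha|\omega|$, we have $(h,(1-K)h)\leq\alpha\langle h\rangle$. The Cauchy-Schwarz inequality $\langle h\rangle^2\leq\langle Z\rangle(h,(1-K)h)$ then gives $\alpha\langle Z\rangle\geq\pi/4$, so that
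\begin{equation}
\label{atom}
\mu(\{2\})=\lim_{\beta\to2^+}(\beta-2)H=\lim_{\alpha\to0^+}\frac{\alpha\langle Z\rangle}{2}\geq\frac\pi8 .
\end{equation}

\subsection{The inverse function}

The region (\ref{Omega}) is the sector $\Sigma=\{H:\re H+\pi/7>|\im H|\}$. We show that it is covered exactly once by $D=\{|\beta|>2\}\cup\{\infty\}$. This choice of $D$ is suggested by the known univalence of Stieltjes transforms outside such a disc \cite{Thale}.

Let $\ell(H)=\re H+\im H$, so that $\ell>-\pi/7$ on $\Sigma$. For $\beta=2e^{i\theta}$ with $0<\theta<\pi$, set $T=\tan(\theta/2)$. Then $\alpha=\sqrt{8\sin\theta}\,e^{i(\theta/2+\pi/4)}$ and
\begin{equation}
\label{ell}
\ell\left(\frac1\alpha\right)=-\sqrt{\frac T8},\qquad\ell\left(\frac1{\beta-2}\right)=-\frac14\left(1+\frac1T\right),\qquad\ell\left(\frac1{\beta-y}\right)=\frac{a-b}{a^2+b^2},
\end{equation}
with $a=\re\beta-y$ and $b=\im\beta$. For any real $a$, the last expression is at most $(\sqrt2-1)/(2b)=(\sqrt2-1)(T+1/T)/8$. It is nonpositive for $T\geq1$, because then $a\leq2+2\cos\theta=b/T\leq b$. In all cases it is therefore at most $(\sqrt2-1)(1+1/T)/8$.

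We assign the weight $\pi/8$ to $y=2$ and use this bound for the rest of $\mu$. Since $\frac\pi{32}-(1-\frac\pi8)\frac{\sqrt2-1}{8}=0.06673\ldots>\frac1{15}$, we obtain
\begin{equation}
-\ell(H)\geq\sqrt{\frac T8}+\frac1{15T}+\frac1{15}\geq\frac{3}{480^{1/3}}+\frac1{15}=0.4498\ldots>\frac\pi7=0.4487\ldots,
\end{equation}
where the second step is the inequality of arithmetic and geometric means.

By complex conjugation, $H$ thus avoids $\Sigma$ on the circle $|\beta|=2$, $\beta\neq\pm2$. It tends to infinity at $\beta=\pm2$, by Eq.~(\ref{H}). Hence $H:D\cap H^{-1}(\Sigma)\to\Sigma$ is a proper holomorphic map, and takes each value the same number of times. By Eq.~(\ref{H}) the value $0$ is taken only at $\beta=\infty$, where $H\simeq2/\beta$. The map is therefore biholomorphic. For $\gamma>0$, the preimage is the physical value $\beta>2$. Composing $\pi^2(1-S)^2M$ with the inverse map gives the holomorphic extension of $e$ to the region (\ref{Omega}).

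\subsection{A bound on the energy}

In $D$ we have $|1+w^2|\geq2|w|$, which is equivalent to
\begin{equation}
\label{lens}
|1-w^2|\leq\sqrt2\,(1-|w|^2).
\end{equation}
We combine $|e|\leq\pi^2|1-S|^2\|\psi\|/\sqrt5$ with Eq.~(\ref{normpsi}), and distinguish two cases.

If $\re w\geq0$, let $\rho=(1-|S|^2)/|1-S|^2$ be the real part of Eq.~(\ref{Herglotz}). Then $|1-S|\leq2/(1+\rho)$. Equation (\ref{atom}) gives $\rho\geq\frac\pi8(1-|w|^2)/|1-w|^2$, hence $\rho\,(1-|w|^2)\geq\frac\pi{16}|1+w|^2\geq\frac\pi{16}$ by Eq.~(\ref{lens}). Therefore
\begin{equation}
|e|\leq\frac{\pi^2}{\sqrt5}|1-S|^3\sqrt{\frac{\rho}{1-|w|^2}}\leq\frac{32\pi^{3/2}}{\sqrt5}\frac{\rho}{(1+\rho)^3}\leq\frac{128\pi^{3/2}}{27\sqrt5}<12 .
\end{equation}

If $\re w<0$, we may assume by symmetry that $\beta$ and $\alpha$ lie in the second quadrant. Then $a-b\leq2-|\beta|<0$ in Eq.~(\ref{ell}), so $\ell(H)\leq\ell(1/\alpha)\leq-1/|\alpha|$. The condition $H\in\Sigma$ forces $|\alpha|>7/\pi$, and Eq.~(\ref{lens}) then gives $|w|<1/2$. Hence $|1-S|\leq3/2$, $\|\psi\|^2\leq4/3$ and $|e|\leq9\pi^2/(2\sqrt{15})<12$.

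\section{Structure of the resummed series}
\label{AppC}

\subsection{A deformation of the Lieb equation}

Multiplying the first of Eqs.~(\ref{param}) by $\pi\alpha$ turns it into the eigenvalue problem
\begin{equation}
\label{eig}
\Lambda\psi(z)=\left\langle\left[\gamma+\frac{2}{1+X(z-y)^2}\right]\psi(y)\right\rangle_y,\qquad\langle\psi\rangle=1,
\end{equation}
with $X=1/\alpha^2$ and $\Lambda=\pi\alpha$. We now let $\gamma\geq0$ and $X>-1/4$ be independent. The kernel is continuous, symmetric and positive. By the Perron-Jentzsch theorem, its largest eigenvalue $\Lambda$ is simple and is the only one with a positive eigenfunction $\psi$, which is even. Both depend analytically on $(\gamma,X)$, also across $\gamma=0$ \cite{Kato}. We define
\begin{equation}
q=X\Lambda^2,\qquad\mathcal E=X\langle z^2\psi\rangle,\qquad Y=\Lambda\psi(1).
\end{equation}

The Hellmann-Feynman theorem gives $\|\psi\|^2\partial_\gamma\Lambda=1$. Since $2X\partial_X$ acts on the kernel as $z\partial_z+y\partial_y$, it also gives $2X\|\psi\|^2\partial_X\Lambda=2\Lambda\langle z\psi\psi'\rangle=\Lambda[\psi(1)^2-\|\psi\|^2]$. Thus
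\begin{equation}
\label{dq}
\partial_Xq=\frac{Y^2}{\|\psi\|^2}>0,\qquad\partial_\gamma q=\frac{2X\Lambda}{\|\psi\|^2}.
\end{equation}
We can therefore use $q$ instead of $X$ as a variable. As $X\to+\infty$, $q\to+\infty$ if $\gamma>0$, while $q=\pi^2\|K\|^2\to\pi^2$ if $\gamma=0$. The function $\mathcal E(\gamma,q)$ is real analytic, and $e(\gamma)=\gamma^2\mathcal E(\gamma,\pi^2)$. We write its Taylor series as $\sum_nE_n(\gamma)q^{n+1}$, and denote by $R(\gamma)$ its radius of convergence.

\subsection{Proof of statement (i)}

We introduce the counting variable $x=\int_0^z\psi\in[-1,1]$, and set $\kappa(x)=z/\Lambda$ and $\phi=d\kappa/dx=1/(\Lambda\psi)$. Equation (\ref{eig}) becomes
\begin{equation}
\label{fix}
\phi(x)=\left[\gamma+2\left\langle\frac1{1+q\Delta^2}\right\rangle_{x'}\right]^{-1},\qquad\Delta=\int_{x'}^x\phi,\qquad\mathcal E=q\langle\kappa^2\rangle .
\end{equation}
Let $u=1/(\gamma+2)$ and $t=qu^2$, and rescale $(\phi,\kappa,\Delta)=u\,(\hat\phi,\hat\kappa,\hat\Delta)$. Then
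\begin{equation}
\label{fixhat}
\hat\phi=\sum_{j=0}^{+\infty}\left[2(-u)\sum_{k=1}^{+\infty}(-t)^k\langle\hat\Delta^{2k}\rangle_{x'}\right]^j,\qquad\mathcal E=t\langle\hat\kappa^2\rangle .
\end{equation}
By the implicit function theorem in $C[-1,1]$, this equation has a unique solution close to $1$ for bounded $u$ and small $t$, and it is holomorphic in $(u,t)$. Its Taylor coefficients are obtained by iteration from $\hat\phi=1$, each step fixing one more order in $t$.

The iteration preserves three properties. First, the coefficients are polynomials in $x$ over the rationals. Second, apart from the constant, only monomials $(-u)^j(-t)^n$ with $1\leq j\leq n$ occur. Third, the coefficients of these monomials are nonnegative on $[-1,1]$, because $\hat\Delta^2$ is the square of the integral of $\hat\phi$ over an interval. All these monomials appear with a positive coefficient at the first step, and later steps only add nonnegative terms. Since $\hat\kappa=\int_0^x\hat\phi$, we conclude that
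\begin{equation}
3\langle\hat\kappa^2\rangle=1+\sum_{n=1}^{+\infty}\sum_{j=1}^nl_{nj}(-u)^j(-t)^n
\end{equation}
with positive rational $l_{nj}$. As $u^jt^n=q^nu^{3n}(\gamma+2)^{n-j}$, this reads $E_n=\mathcal L_n/[3(\gamma+2)^{3n+2}]$, with $\mathcal L_n$ of the form (\ref{Ln}). Setting $q=\pi^2$ and expanding in $1/\gamma$ also shows that the strong-coupling coefficients are rational polynomials in $\pi^2$. The same argument applies to the higher moments, $\int z^{2k}g/(\int g)^{2k+1}=(\pi\gamma u)^{2k}\langle\hat\kappa^{2k}\rangle$.

The coefficient of $(-u)(-t)^n$ in $\hat\phi$ is $[(1+x)^{2n+1}+(1-x)^{2n+1}]/(2n+1)$. To first order, $\delta\langle\hat\kappa^2\rangle=2\langle x\,\delta\hat\kappa\rangle=\langle(1-x^2)\,\delta\hat\phi\rangle$. Hence
\begin{equation}
l_{n1}=\frac3{2n+1}\int_{-1}^1dx\,(1-x)(1+x)^{2n+2}=\frac{3\cdot2^{2n+3}}{(n+2)(2n+1)(2n+3)} .
\end{equation}

\subsection{Proof of statement (ii)}

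Take $r>1/(\gamma+\pi/2)$ and a complex $q$ with $|q|<1/(4r^2)$. On the ball $\sup|\phi|<r$ of $C[-1,1]$, we have $|q\Delta^2|\leq(x-x')^2/4$ and $|q\Delta^2|<1$. Since $\re(1+\zeta)^{-1}\geq(1+|\zeta|)^{-1}$ for $|\zeta|<1$,
\begin{equation}
\re\left\langle\frac1{1+q\Delta^2}\right\rangle_{x'}\geq\arctan\frac{1-x}2+\arctan\frac{1+x}2\geq\frac\pi4 .
\end{equation}
The right-hand side of Eq.~(\ref{fix}) thus maps this ball holomorphically into the closed ball of smaller radius $1/(\gamma+\pi/2)$. By the Earle-Hamilton theorem \cite{EH}, such a map has a unique fixed point, to which its iterates converge. By Vitali's theorem the fixed point is holomorphic in $q$. For small $q$ it is the solution found above, so $R(\gamma)\geq(\gamma+\pi/2)^2/4$.

This exceeds $\pi^2$ for $\gamma>3\pi/2$. As $\mathcal E(\gamma,\cdot)$ is analytic on $[0,\pi^2]$, the series then sums to $\mathcal E(\gamma,\pi^2)$.

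\section{Divergence of the resummed series}
\label{AppD}

\subsection{The endpoint $q=-\sigma(\gamma)^2$}

For $X=-b^2$ with $0<b<1/2$, we set $\delta=\frac12-b$, $s=\frac12-bz$ and $h(s)=\Lambda\psi(z)$. Using $h(s)=h(1-s)$, Eq.~(\ref{eig}) becomes
\begin{equation}
\label{heq}
\sqrt{-q}\,h(s)=\int_\delta^{1-\delta}ds'\left[\frac\gamma2+A(s,s')\right]h(s'),\qquad\int_\delta^{1-\delta}h=2\sqrt{-q},\qquad Y=h(\delta).
\end{equation}
Since $h>0$, $\sqrt{-q}$ is the norm of the operator (\ref{A}) restricted to $[\delta,1-\delta]$. Thus $q$ decreases to $-\sigma(\gamma)^2$ as $X\to-1/4$. We need two facts about $\sigma$.

The first is a pair of bounds. For $k(s)=[s(1-s)]^{-1/2}$,
\begin{equation}
\frac{Ak}{k}=\frac\pi2\left[\sqrt{\frac{1-s}{1+s}}+\sqrt{\frac s{2-s}}\right]=\frac\pi2\sqrt{1+2\xi-3\xi^2}\leq\frac\pi{\sqrt3},\qquad\xi^2\equiv\frac{s(1-s)}{(1+s)(2-s)} .
\end{equation}
Schur's test gives $\|A\|\leq\pi/\sqrt3$. As $\iint A=2\ln2$,
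\begin{equation}
\label{sigmab}
\frac\gamma2+2\ln2\leq\sigma(\gamma)\leq\frac\gamma2+\frac\pi{\sqrt3},
\end{equation}
and $\gamma_*\leq2\pi-4\ln2<3.52$. The term $\gamma/2$ has rank one, so $2/\gamma_*=\int_0^1(\pi-A)^{-1}1$. Moreover $A$ is a sum of two Carleman kernels, hence a positive operator, and $(\pi-A)^{-1}\leq\pi^{-1}[1+A/(\pi-\pi/\sqrt3)]$. This yields $\gamma_*\geq2\pi/[1+2\ln2/(\pi-\pi/\sqrt3)]>3.07$.

The second fact is that, for $\gamma>0$, $\sigma(\gamma)$ exceeds $\pi/2$ and is strictly increasing. Write $A=1/J$ with $J=(s+s')(2-s-s')\geq|s-s'|$, and let $A_0=1/[J+(s-s')^2]$. Then $0\leq A-A_0\leq1$ pointwise. The substitution $s=1/(1+e^{-v})$, $h(s)=k(s)F(v)$ is unitary from $L^2(0,1)$ to $L^2(\mathbb R)$. It turns $A_0$ into the convolution with $1/[4\cosh(v/2)]$, whose multiplier is $\pi/[2\cosh(\pi\omega)]$.

For $F=e^{-\nu|v|}$ and $\nu\to0$, we thus have $\int hA_0h=\frac\pi2\int h^2-O(\nu)$, while $\int h\to\pi$. Hence $\sigma(\gamma)>\pi/2=\|A_0\|$. The operator (\ref{A}) is a compact perturbation of $A_0$, so $\sigma(\gamma)$ is an eigenvalue, with a nonnegative eigenfunction. Using the latter as a trial function at larger $\gamma$ proves strict monotonicity.

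\subsection{Behavior close to the endpoint}

We first establish the identity
\begin{equation}
\label{sound}
\partial_\gamma^2\mathcal E(\gamma,q)=\frac{2q}{Y^4}.
\end{equation}
At $q=\pi^2$, where $Y=\gamma Z(1)$, it is the known equality of two expressions for the sound velocity \cite{LiebII,Korepin}, namely $(v_s/v_F)^2=\gamma^4(e/\gamma^2)''/(2\pi^2)=Z(1)^{-4}$. By Appendix \ref{AppC}, and since $1/Y=u\hat\phi(1)$, both sides of Eq.~(\ref{sound}) are convergent series in $u$ at large $\gamma$, whose coefficients are rational polynomials in $q$. These polynomials agree at the transcendental point $q=\pi^2$, so they are identical. By analytic continuation, Eq.~(\ref{sound}) holds on the connected set $\gamma>0$, $q>-\sigma(\gamma)^2$.

Now fix $\gamma_0>0$, and set $\sigma_0=\sigma(\gamma_0)$ and $q=-\sigma_0^2$. For $\gamma>\gamma_0$, this value of $q$ is reached at a unique $\delta(\gamma)>0$. At any fixed $\delta>0$, the eigenvalue in Eq.~(\ref{heq}) is smaller than $\sigma_0$ for $\gamma$ close to $\gamma_0$. Hence $\delta(\gamma)\to0$ as $\gamma\to\gamma_0^+$. Equation (\ref{dq}) gives
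\begin{equation}
\label{ddelta}
\frac{d\delta}{d\gamma}=\frac{\sigma_0}{Y^2}.
\end{equation}

To estimate $Y$, define for all $s>0$
\begin{equation}
h_1(s)=\frac1{2\sigma_0}\int_\delta^{1/2}ds'\,\frac{h(s')}{s+s'} .
\end{equation}
On $[\delta,\frac12]$, Eq.~(\ref{heq}) reads $h=h_0+h_1$ with $\gamma\leq h_0\leq\gamma+3$, because the fractions left out of $h_1$ are bounded by $2$. Define $\eta\in(0,\frac12)$ by $\sin(\pi\eta)=\pi/(2\sigma_0)$. Any linear combination $\chi$ of $s^{\eta-1}$ and $s^{-\eta}$ satisfies $\int_0^\infty ds\,\chi(s)/(s+s')=2\sigma_0\chi(s')$. Hence $\int_0^\infty\chi h_1=\int_\delta^{1/2}\chi h$, that is,
\begin{equation}
\int_\delta^{1/2}\chi h_0=\int_0^\delta\chi h_1+\int_{1/2}^\infty\chi h_1 .
\end{equation}
On $(0,\delta)$ we have $h_1(\delta)\leq h_1\leq2h_1(\delta)$. With $\chi=s^{\eta-1}$ the last integral is positive, so $\delta^\eta h_1(\delta)$ is bounded from above as $\delta\to0$. The function $\chi=(2s)^{\eta-1}-(2s)^{-\eta}$ is positive for $s<\frac12$ and negative for $s>\frac12$. With this choice the last integral is negative, so $\delta^\eta h_1(\delta)$ is bounded from below by a positive constant.

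Thus $Y\asymp\delta^{-\eta}$, where $\asymp$ means that the ratio stays between two positive constants. Equation (\ref{ddelta}) gives $\gamma-\gamma_0\asymp\delta^{1-2\eta}$, and Eq.~(\ref{sound}) gives
\begin{equation}
\label{sing}
-\partial_\gamma^2\mathcal E(\gamma,-\sigma_0^2)\asymp(\gamma-\gamma_0)^{4\eta/(1-2\eta)} .
\end{equation}
So $\mathcal E(\cdot,-\sigma_0^2)$ has no analytic continuation through $\gamma_0$, unless this exponent is an integer. Since $\sigma$ is strictly increasing, only countably many $\gamma_0$ are exceptional in this sense.

\subsection{Proof of statement (iii)}

It suffices to show that
\begin{equation}
\label{radius}
R(\gamma)\leq\sigma(\gamma)^2\qquad\text{for almost every }\gamma>0 .
\end{equation}
We use two classical facts about a polynomial of degree at most $n$ \cite{BE}. If it is bounded by $1$ on a subset filling a fraction $1-\theta$ of an interval $I$, then it is bounded on $I$ by the Chebyshev polynomial $T_n(\frac{1+\theta}{1-\theta})$ (Remez inequality). If it is bounded by $1$ on $I$, then for any $\varrho>1$ it is bounded by $\varrho^n$ inside an ellipse around $I$ that does not depend on $n$ (Bernstein's lemma).

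Suppose that Eq.~(\ref{radius}) is false. Then there are constants $C$ and $\lambda<1$, and a set $G$ of positive measure, such that $|E_n(\gamma)|\sigma(\gamma)^{2n}\leq C\lambda^{3n}$ on $G$ for all $n$. Choose a density point $\gamma_0>0$ of $G$ that is not exceptional, and consider the polynomials $P_n(\gamma)=\sigma_0^{2n}\mathcal L_n(\gamma)/(\gamma_0+2)^{3n}$.

On a short interval $I$ centered at $\gamma_0$, the continuity of $\sigma$ gives $|P_n|\leq C'\lambda^{2n}$ on $G\cap I$, and $\theta$ is as small as we wish. The two inequalities then give $|P_n|\leq C'\lambda^n$ in a complex neighborhood of $\gamma_0$. In a smaller neighborhood, $\sum_nE_n(\gamma)q^{n+1}$ converges uniformly for $|q|\leq\sigma_0^2$. For real $\gamma>\gamma_0$ its sum at $q=-\sigma_0^2$ is $\mathcal E(\gamma,-\sigma_0^2)$, because $\mathcal E(\gamma,\cdot)$ is analytic on $[-\sigma_0^2,0]$. This continues $\mathcal E(\cdot,-\sigma_0^2)$ analytically through $\gamma_0$, in contradiction with Eq.~(\ref{sing}).

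\subsection{Proof of statement (iv)}

Suppose that the coefficients of $\mathcal L_n$ alternate for all large $n$. The leading one has sign $(-1)^{n-1}$, so $\mathcal L_n(-y)$ has nonnegative coefficients in $y$. Thus $|E_n(y)|\leq E_n(-y)$ for $0\leq y<2$ and large $n$.

By Appendix \ref{AppC}, $\mathcal E$ is analytic in a neighborhood of the segment $\gamma=0$, $0\leq q\leq9$, since $9<\pi^2$. For small $y>0$, the function $\mathcal E(-y,\cdot)$ therefore has no singularity on $[0,9]$, and its Taylor coefficients $E_n(-y)$ are eventually nonnegative. By Pringsheim's theorem, such a series is singular at the positive point of its circle of convergence. Its radius thus exceeds $9$, and so $R(y)>9$ for all small $y>0$. This contradicts Eqs.~(\ref{sigmab}) and (\ref{radius}), which give $R(y)\leq(y/2+\pi/\sqrt3)^2$ almost everywhere.

\begin{thebibliography}{99}
\bibitem{Lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
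\bibitem{LiebII} E. H. Lieb, Phys. Rev. \textbf{130}, 1616 (1963).
\bibitem{Paredes} B. Paredes \textit{et al.}, Nature \textbf{429}, 277 (2004).
\bibitem{Kinoshita} T. Kinoshita, T. Wenger and D. S. Weiss, Science \textbf{305}, 1125 (2004).
\bibitem{Love} E. R. Love, Q. J. Mech. Appl. Math. \textbf{2}, 428 (1949).
\bibitem{Farina} L. Farina, G. Lang and P. A. Martin, SIAM Rev. \textbf{64}, 831 (2022), arXiv:2010.11052.
\bibitem{Review} Z. Ristivojevic, \textit{The Lieb-Liniger model}, arXiv:2604.24784.
\bibitem{Prolhac} S. Prolhac, J. Phys. A \textbf{50}, 144001 (2017).
\bibitem{Risti19} Z. Ristivojevic, Phys. Rev. B \textbf{100}, 081110(R) (2019), arXiv:1905.13705.
\bibitem{MarinoReis} M. Mari\~no and T. Reis, J. Stat. Phys. \textbf{177}, 1148 (2019), arXiv:1905.09575.
\bibitem{Bajnok} Z. Bajnok, J. Balog, R. Miravitllas, D. le Plat and I. Vona, \textit{The complete trans-series for conserved charges in the Lieb-Liniger model}, arXiv:2504.05932.
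\bibitem{Risti14} Z. Ristivojevic, Phys. Rev. Lett. \textbf{113}, 015301 (2014).
\bibitem{Faccioli} M. Faccioli, A. Colcelli, D. Laghi, Y. Zhou, G. Gori and A. Trombettoni, \textit{Parametrizations of the solutions of Love equations and their momenta}, arXiv:2611.11268.
\bibitem{LHM} G. Lang, F. Hekking and A. Minguzzi, SciPost Phys. \textbf{3}, 003 (2017), arXiv:1609.08865.
\bibitem{Wadati} M. Wadati, J. Phys. Soc. Jpn. \textbf{71}, 2657 (2002).
\bibitem{ODML} M. Olshanii, V. Dunjko, A. Minguzzi and G. Lang, Phys. Rev. A \textbf{96}, 033624 (2017), arXiv:1705.02100, Eq.~(46).
\bibitem{Lang19} G. Lang, SciPost Phys. \textbf{7}, 055 (2019), arXiv:1907.04410.
\bibitem{CostinDunne} O. Costin and G. V. Dunne, \textit{Conformal and uniformizing maps in Borel analysis}, arXiv:2108.01145.
\bibitem{Duren} P. L. Duren, \textit{Univalent Functions} (Springer, 1983).
\bibitem{Thale} J. S. Thale, Proc. Amer. Math. Soc. \textbf{7}, 232 (1956).
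\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, 1966).
\bibitem{EH} C. J. Earle and R. S. Hamilton, Proc. Symp. Pure Math. \textbf{16}, 61 (1970).
\bibitem{Korepin} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993). See also Eq.~(41) of \cite{Bajnok}.
\bibitem{BE} P. Borwein and T. Erd\'elyi, \textit{Polynomials and Polynomial Inequalities} (Springer, 1995).
\end{thebibliography}

\end{document}
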